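\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}\def\bE{{\mathbf E}}
\def\lra{\longrightarrow}

\title{Birational involutions without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

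\begin{document}

\begin{abstract}
Let $S$ be a K3 surface of Picard rank one and degree $8n-6$. Beri and Manivel used wall-crossing to determine the indeterminacy locus of the birational involution of $S^{[n]}$, and to show that it is birational to a $\PP^2$-fibration over a moduli space of sheaves. We give a short proof of their theorem, based on slope stability and on linkage of finite schemes. We also prove directly that the invariant divisor $H_n-2\delta$ is base-point free and defines a map of degree two, and that the fibers of the associated contraction are Grassmannians. The proofs work for every $n\ge 2$. In particular $H_n-2\delta$ is always nef, as Beri and Manivel expected.
\end{abstract}

\maketitle

\section{Introduction}

The oldest birational involutions of Hilbert schemes of points on K3 surfaces are those of Beauville \cite{beauville}, which exchange two halves of a linear section of a surface of degree $2n$. A second series lives on surfaces of degree $8n-6$. Its first term is due to O'Grady \cite{ogrady}, and its existence for all $n$ follows from the classification of Beri and Cattaneo \cite{bc}. Its geometry was worked out by Beri and Manivel, in \cite{bm1} for $n=3$ and in \cite{bm2} in general.

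Throughout, $n\ge2$ and $S$ is a complex K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=8n-6$. The rank two Mukai bundle $\cU^\vee$ maps $S$ to the Grassmannian $G(2,V_{2n+1})$, where $V_{2n+1}=H^0(\cU^\vee)^\vee$. The \emph{span} of a subscheme $Z\subset S$ is the subspace of $V_{2n+1}$ orthogonal to $H^0(\cI_Z\otimes\cU^\vee)$. A general $Z\in S^{[n]}$ spans a hyperplane, so it is contained in the zero locus of a single section of $\cU^\vee$, up to scalar. This section has $n$ other zeros, and they form the image $\varphi(Z)$ of $Z$ under the involution. Our first purpose is to give a simple proof of the main theorem of \cite{bm2}.

\begin{theorem}\label{main}
Let $J\subset S^{[n]}$ be the set of schemes whose span is not a hyperplane. Then $J$ is the indeterminacy locus of $\varphi$. It is irreducible of codimension two, and a dense open subset of $J$ is a $\PP^2$-bundle over a dense open subset of the moduli space $\Sigma$ of stable sheaves with Mukai vector $(3,-H,n)$.
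\end{theorem}

In \cite{bm2}, $\varphi$ is identified with a flop, which is then analyzed through the classification of walls of Bayer and Macr\`i \cite{bayermacri} and through Jordan--H\"older filtrations in the derived category. That analysis assumes that the divisor $H_n-2\delta$ is nef, a condition verified there by computer for $n\le200$. (Here $H_n$ is induced by $H$, and $2\delta$ is the class of the divisor $\Delta$ of non-reduced schemes.)

We compare $\varphi$ instead with the map $\psi$ that sends $Z$ to the section vanishing on it. Linkage recovers $\varphi(Z)$ from $Z$ and $\psi(Z)$. Conversely, the cycle $Z+\varphi(Z)$ determines $\psi(Z)$ up to finitely many choices. So the two maps have the same indeterminacy locus, and that of $\psi$ can be read off a matrix. The only other input is the dimension and structure of $J$, which come from one universal extension.

The same extension gives the second theorem of \cite{bm2}, without its nefness hypothesis, and with no use of deformations or of the Torelli theorem.

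\begin{theorem}\label{system}
For every $n\ge2$, the linear system $|H_n-2\delta|$ has no base point. The associated morphism has degree two over its image, and its general fibers are the orbits of $\varphi$.
\end{theorem}

Finally we recover the refined form of Theorem \ref{main} given in \cite[section 6]{bm2}. The fibers, which are shown there to be unirational, turn out to be Grassmannians. Let $c:S^{[n]}\to N$ be the first map in the Stein factorization of the previous morphism. For $m\ge0$, let $M_m$ be the moduli space of stable sheaves with Mukai vector
$$v_m=(1,0,1-n)+m(2,-H,2n-1),$$
so that $M_0=S^{[n]}$ and $M_1=\Sigma$.

\begin{theorem}\label{strata}
The locus of schemes $Z\in S^{[n]}$ whose span has codimension $m+1$ is non-empty exactly when $m(m+1)\le n$. It then has codimension $m(m+1)$, and is a $G(m,2m+1)$-bundle over a dense open subset of $M_m$. The fibers of $c$ are precisely the fibers of these bundles. In particular $c$ is a small contraction with exceptional locus $J$.
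\end{theorem}

Several of our ingredients are known. The extension lemma and the Grassmannian bundles of section 2 are special cases of results of Yoshioka \cite{y1,y2}, parallel to Markman's Brill--Noether stratification \cite{markman}. We include their proofs, which are very short in our case. Faenzi, Menet and Prieto-Monta\~nez \cite{fmp} have already applied Yoshioka's results to the bundle $\cU^\vee$, in order to construct birational involutions of the spaces $M_m$. The map $\psi$ and the determinantal description of $J$ come from \cite{bm2}, and linkage goes back to Peskine and Szpiro \cite{ps}. What we add is the comparison of $\varphi$ with $\psi$, the construction of sections of $H_n-2\delta$ that do not vanish at a given point of $J$, and the shorter arguments that these two make possible.

\medskip
Section 2 describes the stratification and constructs $\varphi$, and section 3 completes the proof of Theorem \ref{main}. The reader who only wants that theorem can stop there. The two assertions of Theorem \ref{system} are proved in sections 4 and 5. The fibers of $c$ are determined in section 6.

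\section{The involution}

\subsection{The Mukai bundle}
Stability always means slope stability of torsion free sheaves. The Mukai pairing is $((r,aH,s),(r',a'H,s'))=aa'H^2-rs'-r's$, and $\chi(\cE,\cF)=-(v(\cE),v(\cF))$. Fiber bundles are locally trivial in the \'etale topology. We use the following standard facts.

\begin{enumerate}
\item[(A)] Let $v=(r,aH,s)$ with $r>0$ prime to $a$. The moduli space $M(v)$ of stable sheaves with Mukai vector $v$ is non-empty if and only if $v^2\ge-2$. It is then a smooth irreducible projective variety of dimension $v^2+2$. See \cite{mukai84}, \cite[Theorem 8.1]{y3} and \cite[Chapter 10]{huy}.
\item[(B)] The unique stable sheaf $\cU^\vee$ with Mukai vector $(2,H,2n-1)$ is locally free, globally generated, and without higher cohomology. See \cite[Theorem 3]{mukai89} and \cite[section 8]{cny}.
\item[(C)] In a direct sum of stable vector bundles of slope $\mu$, a saturated subsheaf of slope $\mu$ is a direct summand \cite[Corollary 1.6.11]{hl}.
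\end{enumerate}

Since $\cU$ is stable and $v(\cU)^2=-2$, we have $\End(\cU)=\CC$ and $\Ext^1(\cU,\cU)=0$. The space $W=H^0(\cU^\vee)$ has dimension $2n+1$, and $c_2(\cU^\vee)=2n$. A nonzero $s\in W$ cannot vanish on a curve, since $\cU^\vee$ is stable and $\Pic(S)=\ZZ H$. So its zero scheme $Z(s)$ is a local complete intersection of length $2n$. These schemes form a flat family over the space $\PP(W)$ of lines in $W$, and their cycles define a morphism
$$\gamma:\PP(W)\lra S^{(2n)}.$$
Every point of $S$ lies on some $Z(s)$, so $\gamma$ is not constant. As its source is a projective space, \emph{$\gamma$ is finite}.

\subsection{Extensions}
For a sheaf $\cF$ of rank $r$ with $c_1(\cF)=aH$, we let
$$d(\cF)=2a+r.$$
This integer is additive in exact sequences, and stability can be tested with $d/r$ in place of the slope. We have $d(\cU)=0$, while $d=1$ on every $M_m$. For a torsion free sheaf with $d=1$, stability simply means that all subsheaves of smaller rank have $d\le0$. Equivalently, all nonzero torsion free quotients have $d\ge1$.

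\begin{lemma}[Yoshioka]\label{ext}
Let $\cE\in M_m$.
\begin{enumerate}
\item For a subspace $A\subset\Hom(\cU,\cE)$ of dimension $j$, the map $A\otimes\cU\to\cE$ is injective or generically surjective. If $j\le m$, it is injective and its cokernel belongs to $M_{m-j}$.
\item For a subspace $B\subset\Ext^1(\cE,\cU)$ of dimension $j$, the middle term of the associated extension $0\to B^\vee\otimes\cU\to\cE'\to\cE\to0$ belongs to $M_{m+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose the map is not generically surjective. This is automatic if $j\le m$, since $\cE$ has rank $2m+1$. The image has $d\le0$, so the kernel is a saturated subsheaf with $d\ge0$. By (C) it is of the form $A'\otimes\cU$, and $A'=0$ because $A\subset\Hom(\cU,\cE)$. The saturation of $A\otimes\cU$ in $\cE$ also has $d\le0$. So it agrees with the vector bundle $A\otimes\cU$ outside a finite set, hence everywhere. Thus the cokernel is torsion free. Its subsheaves of smaller rank pull back to subsheaves of $\cE$ of smaller rank with the same $d$, so it is stable.

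(2) If $\cE'$ is not stable, choose a nonzero torsion free quotient $\cQ$ with $d(\cQ)\le0$, of minimal rank. Then $\cQ$ is stable. The quotient map does not factor through $\cE$, so it is nonzero on some copy of $\cU$. But a nonzero map from the stable bundle $\cU$ to a stable sheaf with $d\le0$ is an isomorphism. We get a map $\cE'\to\cU$ whose restriction to $B^\vee\otimes\cU$ is a nonzero element $b\in B$. This says that $b$ vanishes in $\Ext^1(\cE,\cU)$, a contradiction.
\end{proof}

\subsection{The stratification}
For $\cE\in M_m$, let $h(\cE)$ be the dimension of $\Ext^1(\cE,\cU)\simeq\Ext^1(\cU,\cE)^\vee$. By stability, $\Ext^2(\cU,\cE)^\vee\simeq\Hom(\cE,\cU)=0$. From $(v_0,v(\cU))=-1$ we obtain
\begin{equation}\label{numbers}
\dim\Hom(\cU,\cE)=2m+1+h(\cE),\qquad v_m^2+2=2n-2m(m+1).
\end{equation}
Let $M_m^j\subset M_m$ be the locally closed subset where $h=j$, with its reduced structure. Thus $M_0^j$ is the set of schemes whose span has codimension $j+1$, and $J=\bigcup_{j\ge1}M_0^j$.

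\begin{prop}[Yoshioka]\label{grass}
The stratum $M_m^j$ is a bundle over $M_{m+j}^0$, whose fiber over $\cE'$ is the Grassmannian $G(j,\Hom(\cU,\cE'))\simeq G(j,2m+2j+1)$. It is non-empty if and only if $(m+j)(m+j+1)\le n$. It is then irreducible, of codimension $j(2m+j+1)$ in $M_m$.
\end{prop}

\begin{proof}
Consider an exact sequence
$$0\lra A\otimes\cU\lra\cE'\lra\cE\lra0$$
with $\cE\in M_m$, $\cE'\in M_{m+j}$ and $\dim A=j$. Applying $\Hom(-,\cU)$ gives
$$0\lra A^\vee\lra\Ext^1(\cE,\cU)\lra\Ext^1(\cE',\cU)\lra0.$$
So $h(\cE')=0$ if and only if the sequence is the universal extension of $\cE$, the one associated with $B=\Ext^1(\cE,\cU)$. By Lemma \ref{ext}, taking the universal extension and taking the cokernel are therefore inverse bijections between $M_m^j$ and the set of pairs $(\cE',A)$ with $\cE'\in M^0_{m+j}$ and $A\in G(j,\Hom(\cU,\cE'))$. Both are morphisms. Indeed, universal sheaves exist \'etale locally, and along the strata the spaces $\Hom(\cU,\cE')$ and $\Ext^1(\cE,\cU)$ have constant dimension, so they form vector bundles.

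By (A) and \eqref{numbers}, a non-empty $M_m^j$ is irreducible of dimension
$$2n-2(m+j)(m+j+1)+j(2m+j+1)=\dim M_m-j(2m+j+1).$$
In particular $M_m^0$ is dense in $M_m$, for every $m$. Hence $M_m^j$ is non-empty exactly when $M_{m+j}$ is, and we conclude by (A).
\end{proof}

For a vector bundle $\cF$ on $S$, let $\cF^{[n]}$ be the bundle on $S^{[n]}$ with fiber $H^0(\cF|_Z)$ at $Z$. The stratum $M_0^j$ is the locus where the evaluation map
\begin{equation}\label{eval}
W\otimes\cO_{S^{[n]}}\lra(\cU^\vee)^{[n]},
\end{equation}
between bundles of ranks $2n+1$ and $2n$, has rank $2n-j$.

\begin{coro}\label{J}
The locus $J$ is non-empty and irreducible of codimension two. Its dense open subset $M_0^1$ is a $\PP^2$-bundle over the dense open subset $M_1^0$ of $\Sigma$.
\end{coro}

\begin{proof}
Since $J$ is the degeneracy locus of \eqref{eval}, its components have codimension at most two. By Proposition \ref{grass}, $M_0^1$ is non-empty and irreducible of codimension two, and the other strata of $J$ have codimension at least six.
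\end{proof}

\subsection{Construction of the involution}
Outside $J$, the kernel of \eqref{eval} defines a morphism
$$\psi:S^{[n]}\setminus J\lra\PP(W).$$
By Cramer's rule, its coordinates are the maximal minors of \eqref{eval}.

The pairs $(Z,[s])$ with $Z\in M_0^j$ and $Z\subset Z(s)$ form a family of dimension $2n-j^2$, which cannot dominate $\PP(W)$ if $j\ge1$. Moreover $\cU^\vee$ is globally generated. So for $[s]$ in a dense open subset $\PP^\circ\subset\PP(W)$, the scheme $Z(s)$ is reduced and contains no element of $J$. The open set $X^\circ=\psi^{-1}(\PP^\circ)$ is then the \'etale cover of $\PP^\circ$ that parametrizes the subsets of $Z(s)$ with $n$ elements. Passing to the complementary subset is an involution of $X^\circ$. This is the birational involution $\varphi$ of \cite{bm2}. By construction,
\begin{equation}\label{cycle}
\psi\circ\varphi=\psi\qquad\text{and}\qquad [Z]+[\varphi(Z)]=\gamma(\psi(Z))\quad\text{for }Z\in X^\circ.
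\end{equation}

\section{The indeterminacy locus}

In view of Corollary \ref{J}, the next statement completes the proof of Theorem \ref{main}.

\begin{prop}\label{IJ}
The largest open subset on which $\varphi$ is regular is $S^{[n]}\setminus J$.
\end{prop}

\begin{proof}
Over $S^{[n]}\setminus J$, the coordinate rings of the schemes $Z(\psi(Z))$ form a locally free sheaf of algebras $\cR$ of rank $2n$. The ideals of the subschemes $Z\subset Z(\psi(Z))$ form a subbundle $\cK\subset\cR$ of rank $n$. The fibers of $\cR$ are local complete intersections, hence Gorenstein. So locally on the base there is a linear form $\tau$ on $\cR$ such that the pairing $(f,g)\mapsto\tau(fg)$ is perfect. Since $\cK$ is an ideal, its annihilator is its orthogonal for this pairing, and is therefore a subbundle of rank $n$. This annihilator defines a flat family of subschemes of $S$ of length $n$, that is, a morphism $S^{[n]}\setminus J\to S^{[n]}$. On $X^\circ$ it agrees with $\varphi$.

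Conversely, suppose that $\varphi$ is regular on an open set $\Omega$. By \eqref{cycle}, the closure $\Gamma$ of the graph of $\psi$ in $\Omega\times\PP(W)$ is contained in the closed subset
$$\{(Z,[s]) : [Z]+[\varphi(Z)]=\gamma([s])\}.$$
Since $\gamma$ is finite, the proper birational map $\Gamma\to\Omega$ is finite. As $\Omega$ is smooth it is an isomorphism, so $\psi$ extends to $\Omega$. But $\psi$ is defined by a linear system whose base locus $J$ has codimension two. On a smooth variety, the map defined by a linear system without fixed component extends to none of its base points. Hence $\Omega\cap J=\emptyset$.
\end{proof}

\section{The base locus}

Let $D=H_n-2\delta$. For any rank two bundle $\cF$ with determinant $H$, we have $\det\cF^{[n]}=D$ \cite[section 5]{egl}. In particular the minors of \eqref{eval} are sections of $D$, but they all vanish on $J$. To find other sections we replace $\cU^\vee$ by a bundle with one section fewer. Divisors obtained in this way are familiar from interpolation problems \cite{abch} and from strange duality \cite{ogrady,rrs}. The point is to show that they can avoid any given scheme, and this rests on the following lemma.

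For a point $p\in S$ and a vector $x$ in the fiber $\cU_p$, we write $\ev_x:\Hom(\cU,\cE)\to\cE_p$ for the evaluation at $x$.

\begin{lemma}\label{key}
Let $\cE\in M_m^0$. For general $p\in S$ and $x\in\cU_p$, the map $\ev_x$ is an isomorphism.
\end{lemma}

\begin{proof}
Both spaces have dimension $r=2m+1$. Let $\pi:P\to S$ be the bundle of lines in $\cU$, so that $\pi_*\cO_P(i)=\Sym^i\cU^\vee$ for $i\ge0$. Let $\xi$ be the class of $\cO_P(1)$ and $f$ the class of a fiber. The relation $\xi^2-H\xi+c_2(\cU^\vee)=0$ gives
$$(2\xi-H)^2=-6f.$$
The maps $\ev_x$ define a morphism
$$\Hom(\cU,\cE)\otimes\cO_P\lra\pi^*\cE^{\vee\vee}\otimes\cO_P(1),$$
which is injective on global sections. Suppose that its image $\cG$ has rank $\rho<r$. Write $L=\det\cG=a\xi+bH$, and let $e=a+2b$, so that $2L=a(2\xi-H)+eH$.

We claim that $e\ge1$. As $\cG$ is globally generated, $L$ is globally generated outside codimension two. So $a\ge0$, and $L^2$ is the class of an effective cycle, possibly zero. Moreover $L$ is not trivial. Otherwise $\rho$ general sections would trivialize $\cG$ outside codimension two, whereas $h^0(\cG)\ge r>\rho$. If $a=0$, we conclude that $e=2b>0$. If $a>0$, then $L^2\cdot H=ae(8n-6)$ shows that $e\ge0$, and $e=0$ would give $4L^2=-6a^2f$, which is not effective. This proves the claim.

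Now the inclusion of $\cG$ induces a nonzero map $L\to\pi^*(\wedge^\rho\cE^{\vee\vee})\otimes\cO_P(\rho)$. Hence $a\le\rho$, and the bundle
$$\wedge^\rho\cE^{\vee\vee}\otimes\Sym^{\rho-a}\cU^\vee\otimes\cO_S(-bH)$$
has a nonzero section. This bundle is semistable, as are all tensor, symmetric and exterior products of semistable bundles in characteristic zero \cite[Theorem 3.1.4, Corollary 3.2.10]{hl}. But its slope, divided by $H^2$, is
$$-\frac{\rho m}{r}+\frac{\rho-a}{2}-b=\frac12\Big(\frac{\rho}{r}-e\Big)<0.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{acyclic}
Let $\cE\in M_m^0$. There is a vector bundle $\cF$ with Mukai vector $u=(2,H,2n-2)$ such that $H^*(\cF\otimes\cE)=0$ and $H^*(\cF\otimes\cU)=0$.
\end{lemma}

\begin{proof}
By (A), $M(u)$ is irreducible of dimension four. We show that its general point has the required properties.

Choose $(p,x)$ as in Lemma \ref{key}, with $\cE$ locally free at $p$. The kernel $\cF_0$ of $x:\cU^\vee\to\cO_p$ belongs to $M(u)$. In the exact sequence
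$$0\lra\cF_0\otimes\cE\lra\cU^\vee\otimes\cE\lra\cE_p\lra0,$$
the middle term has no higher cohomology, and the second map induces $\ev_x$ on global sections. So $H^*(\cF_0\otimes\cE)=0$. At every point of $S$ one of the two factors is locally free, so a small deformation of $\cF_0$ induces a flat deformation of the tensor product. By semicontinuity, $H^*(\cF\otimes\cE)=0$ for general $\cF\in M(u)$.

If $\cF\in M(u)$ has colength $\ell>0$ in its double dual, then $v(\cF^{\vee\vee})^2=2-4\ell$. By (A) and (B), $\ell=1$ and $\cF^{\vee\vee}\simeq\cU^\vee$. Such sheaves are parametrized by the threefold $P$, so the general $\cF$ is locally free. Then $\cF$ and $\cU^\vee$ are non-isomorphic stable bundles of the same slope, and there is no nonzero map between them in either direction. So $\cF\otimes\cU$ has $H^0=H^2=0$. Finally $\chi(\cF\otimes\cU)=\chi(\cU^\vee\otimes\cU)-2=0$.
\end{proof}

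\begin{prop}\label{bpf}
For $\cE\in M_m^0$, let $G_\cE\subset M_0^m$ be the Grassmannian lying over $\cE$ in Proposition \ref{grass}. Some section of $D$ vanishes nowhere on $G_\cE$. In particular, $|D|$ is base-point free.
\end{prop}

\begin{proof}
Take $\cF$ as in Lemma \ref{acyclic}. For $Z\in G_\cE$, tensoring the sequence $0\to\cU^{\oplus m}\to\cE\to\cI_Z\to0$ by $\cF$ shows that $H^*(\cF\otimes\cI_Z)=0$. So $\cF$ has no higher cohomology, and $H^0(\cF)\to H^0(\cF|_Z)$ is an isomorphism. The determinant $\theta_\cF$ of the map $H^0(\cF)\otimes\cO_{S^{[n]}}\to\cF^{[n]}$ is the required section. The last assertion follows, since the $G_\cE$ cover $S^{[n]}$.
\end{proof}

\section{The generic degree}

Let $\phi$ be the morphism defined by $|D|$. The minors of \eqref{eval} are sections of $D$, so $\psi$ is the composition of $\phi$ with a linear projection, and $J$ is the preimage of its center. The fiber of $\phi$ through $Z\in X^\circ$ is therefore made of subsets of $Z(\psi(Z))$. As in \cite{bm2}, we use monodromy to reduce to two possibilities for this fiber. The first lemma extends an argument given in \cite{bm1} for $n=3$.

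\begin{lemma}\label{invariant}
We have $\phi\circ\varphi=\phi$.
\end{lemma}

\begin{proof}
A section of $D$ is a section of $H_n$ that vanishes on $\Delta$. It is thus a symmetric $n$-linear form $Q$ on $H^0(H)^\vee$ such that $Q(x_1,\dots,x_n)=0$ whenever the $x_i$ lie on the cone over $S$ and two of them are equal. For any $x_1,\dots,x_n$ on this cone, with sum $x$, we deduce that
$$Q(x,\dots,x)=n!\,Q(x_1,\dots,x_n).$$
The image under $\phi$ of a reduced scheme $\{[x_1],\dots,[x_n]\}$ is the class of the linear form $Q\mapsto Q(x_1,\dots,x_n)$. So it only depends on $x$, up to scalar.

Let $Z\in X^\circ$ and $[s]=\psi(Z)$. The residue theorem \cite{gh} states that $\sum_{p\in Z(s)}g(p)/\det(ds_p)=0$ for every section $g$ of $K_S\otimes\det\cU^\vee=H$. In other words, the points of $Z$ and $\varphi(Z)$ have nonzero representatives $x_i$ and $y_i$ with $x_1+\dots+x_n=-(y_1+\dots+y_n)$. Hence $\phi(Z)=\phi(\varphi(Z))$.
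\end{proof}

\begin{lemma}\label{monodromy}
The monodromy group of the sets $Z(s)$, for $[s]\in\PP^\circ$, is the symmetric group on $2n$ letters.
\end{lemma}

\begin{proof}
Following Harris \cite{harris}, we check that it is doubly transitive and contains a transposition. The cover of $\PP^\circ$ by ordered $n$-tuples of distinct points of $Z(s)$ is an open subset of $S^n$. It is connected, so the group is even $n$-transitive.

Since $S^{[n]}$ has trivial canonical bundle, $\varphi$ is an isomorphism in codimension one. We have $\psi^*\cO(1)=D$, so \eqref{cycle} shows that $\varphi^*D=D$ and that $H_n+\varphi^*H_n$ is a multiple of $D$. If $\varphi$ preserved $\Delta$, it would fix $H_n=D+\Delta$, and $2H_n$ would be a multiple of $D$, which is false. So $\varphi$ sends a general point of $\Delta$ to a reduced scheme. When $Z$ makes a small loop around $\Delta$ near such a point, two points of $Z$ are exchanged, while its other points and those of $\varphi(Z)$ return to their positions. The image of this loop under $\psi$ gives a transposition.
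\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Base-point freeness is Proposition \ref{bpf}. For general $s$, call two $n$-element subsets of $Z(s)$ equivalent if they have the same image under $\phi$. By Lemma \ref{invariant}, each subset is equivalent to its complement. By Lemma \ref{monodromy}, the relation is invariant under all permutations.

Suppose that $Z$ is equivalent to some $Z'\ne Z,\varphi(Z)$. The transposition of a point of $Z\cap Z'$ with a point of $Z\setminus Z'$ preserves $Z$. So $Z'$ is equivalent to a subset that differs from it by a single point. By invariance, any two subsets that differ by a single point are equivalent, and then all subsets are. Thus $\phi=g\circ\psi$ for a rational map $g$, given by forms $g_i$ of some degree $k$ without common factor.

Let $\sigma_i$ be the corresponding basis of $H^0(D)$. Since the $\sigma_i$ have no common zero, $\psi^*g_i=\tau\sigma_i$ for a nonzero section $\tau$ of $(k-1)D$. The common zeros of the $g_i$ have codimension at least two. Moreover $\psi$ is quasi-finite outside $J\cup\Delta$, because a finite scheme has finitely many reduced subschemes. So the divisor of $\tau$ is a multiple of $\Delta$. The classes $D$ and $\Delta$ being independent, we get $k=1$, and $\tau$ is constant. Then all the sections of $D$ are linear combinations of the minors of \eqref{eval}, and they all vanish on $J\ne\emptyset$. This contradicts Proposition \ref{bpf}.
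\end{proof}

\section{The contracted locus}

Proposition \ref{grass} proves Theorem \ref{strata}, except for the description of the fibers of $c$. By Proposition \ref{bpf}, $D$ is trivial on each Grassmannian $G_\cE$, which is therefore contracted to a point. These Grassmannians form a partition of $S^{[n]}$, and two points in a fiber of $c$ are joined by a chain of curves in that fiber. So the following statement is all that remains to be proved. The use of a nowhere vanishing theta function to show that a family is constant is borrowed from Faltings \cite{faltings}.

\begin{prop}\label{curves}
Let $C$ be a smooth connected projective curve, and $t\mapsto Z_t$ a morphism from $C$ to $S^{[n]}$ along which $D$ is trivial. Then its image is contained in some $G_\cE$.
\end{prop}

\begin{proof}
Suppose that $Z_t\in M_0^m$ for general $t$, and let $r=2m+1$. Let $q:S\times C\to C$ be the projection and $\cI$ the ideal sheaf of the family. We omit pull-backs from $S$ in the notation.

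\smallskip\noindent\emph{Step 1: a family of extensions.}
By relative duality, $\cV=\mathcal{E}xt^1_q(\cI,\cU)$ is the kernel of the transpose of the pull-back of \eqref{eval} to $C$. Since $C$ is a smooth curve, this kernel is a subbundle, of rank $m$. So every fiber $\cV_t$ is a subspace of $\Ext^1(\cI_{Z_t},\cU)$. As $q_*\mathcal{H}om(\cI,\cU)=0$, the identity of $\cV$ defines an extension
$$0\lra\cU\boxtimes\cV^\vee\lra\bE\lra\cI\lra0.$$
By Lemma \ref{ext}, $\bE$ is a flat family of sheaves $\cE_t\in M_m$. For general $t$ we have $\cE_t\in M_m^0$ and $Z_t\in G_{\cE_t}$. It suffices to show that $\cE_t$ does not depend on $t$.

Choose $\cF$ as in the proof of Proposition \ref{bpf}, with $\theta_\cF$ nonzero at one point of $C$, hence at all of them. Then $H^*(\cF\otimes\cI_{Z_t})=0$ for all $t$. Since $H^*(\cF\otimes\cU)=0$, we get
\begin{equation}\label{vanishing}
Rq_*(\cF\otimes\bE)=0.
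\end{equation}
The sheaf $\cA=q_*(\cU^\vee\otimes\bE)$ is locally free of rank $r$, the sheaf $R^1q_*(\cU^\vee\otimes\bE)$ has finite length $\ell$, and $R^2q_*(\cU^\vee\otimes\bE)=0$. For general $p\in S$, the sheaf $\bE$ is locally free along $\{p\}\times C$; let $\bE_p$ be its restriction. Since $\ch\cF=\ch\cU^\vee-\ch\cO_p$, Riemann--Roch and \eqref{vanishing} give
$$\chi(\cA)-\ell=\chi(\bE_p).$$
On the other hand, $\ev_x:\cA\to\bE_p$ is generically bijective for general $x\in\cU_p$, by Lemma \ref{key}. It follows that $\ev_x$ is an isomorphism and that $\ell=0$. In particular $\cA_t=\Hom(\cU,\cE_t)$ for all $t$.

\smallskip\noindent\emph{Step 2: the bundle $\cA$ is trivial up to a twist.}
Let $A'\subset\cA_t$ be a nonzero subspace preserved by $\End(\cA)$. It is preserved by $\ev_x^{-1}\circ\ev_y$ for general $(p,x)$ and all $y\in\cU_p$. So the map $A'\otimes\cU\to\cE_t$ has rank $\dim A'$. It is not injective, so by Lemma \ref{ext} it is generically surjective, and $A'=\cA_t$. By Burnside's theorem on irreducible matrix algebras, $\End(\cA)\to\End(\cA_t)$ is surjective for every $t$. The bundle $\cA^\vee\otimes\cA$ is then globally generated of degree zero, hence trivial. So $\End(\cA)$ is the algebra of $r\times r$ matrices, and $\cA$ is a sum of $r$ copies of a line bundle. After twisting $\bE$ by a line bundle on $C$, which preserves \eqref{vanishing}, we may assume that $\cA=A\otimes\cO_C$.

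\smallskip\noindent\emph{Step 3: the family is constant.}
The endomorphisms $\ev_x^{-1}\circ\ev_y$ are now constant along $C$. So the kernel of $A\otimes\cU\to\cE_t$ is independent of $t$ at the general point of $S$, hence everywhere, since it is saturated. Let $\cG$ be the quotient of $A\otimes\cU$ by this kernel. It has odd rank $r$, so $d(\cG)$ is odd, and $0\le d(\cG)\le d(\cE_t)=1$. Hence $d(\cG)=1$ and $\cG$ has finite colength in every $\cE_t$. Therefore
$$\cG\boxtimes\cO_C\subset\bE\subset\cG^{\vee\vee}\boxtimes\cO_C.$$
Let $\cQ$ be the cokernel of the first inclusion. As $\cF$ is trivial near the finite support of $\cG^{\vee\vee}/\cG$, equation \eqref{vanishing} gives
$$(q_*\cQ)^{\oplus2}\simeq q_*(\cF\otimes\cQ)\simeq H^1(\cF\otimes\cG)\otimes\cO_C.$$
So $q_*\cQ$ is a globally generated subsheaf of the trivial bundle with fiber $H^0(\cG^{\vee\vee}/\cG)$. It is therefore a constant subbundle, and the subsheaf $\cE_t\subset\cG^{\vee\vee}$ does not depend on $t$.
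\end{proof}

This proves Theorem \ref{strata}. The description of the nef cone and of the base of the contraction given in \cite{bm2} now follows for every $n$.

\begin{coro}
The nef cone of $S^{[n]}$ is generated by $H_n$ and $H_n-2\delta$. For $m(m+1)\le n$, the set $B_m=c\big(\bigcup_{j\ge m}M_0^j\big)$ is closed and irreducible, of codimension $2m(m+1)$ in $N$. The preimage of $B_m\setminus B_{m+1}$ is $M_0^m$, and the fibers of $c$ over this set are Grassmannians of dimension $m(m+1)$.
\end{coro}

\begin{proof}
The Picard number is two, and the two divisors are nef, not ample, and not proportional. The set $\bigcup_{j\ge m}M_0^j$ is the locus where \eqref{eval} has rank at most $2n-m$, so it is closed and its components have codimension at most $m(m+1)$. By Proposition \ref{grass} it is the closure of $M_0^m$. The other assertions follow from Theorem \ref{strata}.
\end{proof}

\end{document}
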